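\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator*{\hocolim}{hocolim}

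\title{Biased infinite loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. We prove that every $N_\infty$ $G$-operad is equivalent to a finitely presented operad in simplicial $G$-sets, as is the little cubes operad of every signed permutation representation. For trivial $G$, this gives finitely presented $E_n$ operads for all $1\le n\le\infty$. The structure of an infinite loop space, equivariant or not, can therefore be specified by finitely many operations, homotopies, and equations. We end by spelling out such a specification in terms of Thompson's group $V$.
\end{abstract}

\maketitle

\section*{Introduction}

A commutative monoid is specified by two operations and three equations. A permutative category needs one natural isomorphism in addition, and a few more equations. In both cases a finite, or \emph{biased}, list of data generates the operations of all arities and all the coherences among them. The corresponding structure on a space is an action of an $E_\infty$ operad \cite{May72}. It is normally given as an infinite list, with new homotopies in every arity and every dimension.

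For a finite group $G$, Guillou, May, Merling, and Osorno asked for biased descriptions of the categories that feed the equivariant infinite loop space machine \cite[Problem 3.6]{GMMO}. Rubin's normed symmetric monoidal categories \cite{Rubin} give a biased variant of them. Bangs, Binegar, Kim, Ormsby, Osorno, Tamas-Parris, and Xu \cite{Biased} showed that the objects of the $G$-Barratt--Eccles operad are not finitely generated when $G\neq 1$. They found an equivalent suboperad $\mathcal Q_G$ whose objects are finitely generated, and they presented it for $G=C_2$ and $C_3$. These descriptions can be finite because a category has no room for higher homotopies, and they do not survive the passage to spaces. By Proposition \ref{prop:unary}, the nerve of $\mathcal Q_G$ is not finitely generated, even when $G$ is trivial.

We show that the spaces nevertheless have biased descriptions of their own. Our main result, Theorem \ref{thm:main}, states that \emph{every $N_\infty$ operad, for every finite group, is equivalent to a finitely presented operad in simplicial $G$-sets}. The generators are a constant, a binary operation, finitely many unary operations, and two homotopies between unary operations. Theorem \ref{thm:cubes} gives a finitely presented model for the little cubes operad of any signed permutation representation, and in particular for each $E_n$.

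The resulting recognition principle is short. By Theorem \ref{thm:biased}, a connected space is weakly equivalent to an infinite loop space if and only if it is weakly equivalent to a based space $(X,e)$ with a based action of Thompson's group $V$ and a based product $\mu$ such that
\[
\mu(fx,gy)=(f\oplus g)\mu(x,y),\quad \mu(\mu(x,y),z)=\alpha\mu(x,\mu(y,z)),\quad \mu(y,x)=\tau\mu(x,y),
\]
and such that $x\mapsto\mu(x,e)$ has a right homotopy inverse. Here $\alpha,\tau\in V$ and $\oplus\colon V\times V\to V$ are the usual rotation, transposition, and juxtaposition. We also obtain a finitely presented $E_\infty$ operad in chain complexes over $\ZZ$ (Corollary \ref{cor:chains}).

We know of no earlier finitely generated $E_\infty$ operad in spaces or in chain complexes. The closest result is due to Medina-Mardones \cite{MM1,MM2}, who obtains finite presentations by passing from operads to props, where operations may have several outputs. Our idea is to take an object $U$ with a strict isomorphism $U\oplus U\cong U$. This folds a whole prop into the monoid of unary operations, and that monoid turns out to be finitely presented.

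Several ingredients are borrowed. The link between such objects and Thompson's groups is due to Fiore and Leinster \cite{FL}; see also \cite{Brin,Dehornoy}. Our contraction adapts the classical one for spaces of linear isometries \cite{May77}, and it reflects the fact that idempotent objects are commutative algebras \cite[\S4.8.2]{HA}. We bound the admissible sets with words, in the spirit of Szczesny's intersection monoids (see \cite{CCM}). For little cubes we combine Dunn's decomposable cubes \cite{Dunn,BM} with a strict equivariant form of Lurie's description of $E_n$-algebras as locally constant algebras \cite[\S5.4.5]{HA}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes conventions and explains why unary operations are needed. Section \ref{sec:self} introduces self-similar monoids and proves that their operads are finitely presented. Sections \ref{sec:N} and \ref{sec:cubes} treat $N_\infty$ operads and little cubes operads, respectively. Section \ref{sec:biased} describes the algebras.

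\section{Preliminaries}\label{sec:prelim}

\subsection{Operads and presentations}
Throughout, $G$ is a finite group. Operads are symmetric, have one color, and live in $G$-sets, simplicial $G$-sets, or compactly generated $G$-spaces. Sets are regarded as constant simplicial sets. We write $x(y_1,\dots,y_k)$ for operadic composition, $xy$ when $x$ is unary, and $1$ for the identity. An operad $\cO$ is \emph{reduced} if $\cO(0)$ is a single point $e$.

The group $G\times\Sigma_k$ acts on $\cO(k)$ by $(g,\sigma)x=g\cdot x\cdot\sigma^{-1}$. An equivariant map is an \emph{equivalence} if it is a weak equivalence on the fixed points of every subgroup. A map of operads is an equivalence if it is one in each arity. Two operads are \emph{equivalent} if, after realization, they are joined by a zigzag of equivalences.

\begin{defn}
An operad in simplicial $G$-sets is \emph{finitely generated} if it is a quotient of the free operad on finitely many simplices. It is \emph{finitely presented} if this quotient can be formed by imposing finitely many equations between simplices. The same terms apply to simplicial monoids.
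\end{defn}

This is the usual notion from universal algebra, so a finitely presented operad has a finite presentation on any finite set of generators. A family of equations indexed by a finite simplicial set amounts to finitely many equations. Since $G$ is finite, a $G$-operad is finitely presented as soon as its underlying operad is: one adds an equation for each translate of each generator.

An action of a finitely presented operad on a $G$-space $X$ is exactly a finite list of maps $\Delta^d\times X^k\to X$ satisfying finitely many identities.

\subsection{$N_\infty$ operads}
An ordered $H$-set $T$ with $k$ elements, where $H\le G$, determines a homomorphism $\sigma_T\colon H\to\Sigma_k$. Let $\Gamma_T\le G\times\Sigma_k$ be its graph.

\begin{defn}[\cite{BH}]
An operad $\cO$ is \emph{$N_\infty$} if, for all $k$, the group $\Sigma_k$ acts freely on $\cO(k)$, the space $\cO(k)^G$ is nonempty, and $\cO(k)^\Gamma$ is empty or contractible for every $\Gamma\le G\times\Sigma_k$. An $H$-set $T$ is \emph{admissible} if $\cO(k)^{\Gamma_T}\neq\varnothing$. If every $T$ is admissible, $\cO$ is a \emph{genuine $E_\infty$} operad.
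\end{defn}

The admissible sets form an \emph{indexing system} \cite{BH}. In particular, they include the trivial $H$-sets and are closed under isomorphism, conjugation, restriction, subobjects, and disjoint unions. Moreover, if $H/K$ and a $K$-set $T$ are admissible, then so is $H\times_KT$. Two $N_\infty$ operads with the same admissible sets are equivalent, by the projections from their product.

\subsection{The role of unary operations}
The following observation rules out the nerves of the Barratt--Eccles operad and of its equivariant analogues, which have a single point in arities $0$ and $1$.

\begin{prop}\label{prop:unary}
If $\cO$ is a finitely generated $N_\infty$ operad in simplicial $G$-sets, then $\cO(0)$ or $\cO(1)$ is infinite dimensional.
\end{prop}

\begin{proof}
Write a binary operation as a tree of generators, and consider the vertex where the paths to the two leaves separate. The operation is a unary operation applied to that generator, with unary operations in two of its inputs and nullary operations in the rest. Hence $\cO(2)$ is covered by finitely many simplicial sets $\cO(1)^3\times\cO(0)^j\times\Delta^d$. But a contractible simplicial set with a free $\Sigma_2$-action is infinite dimensional.
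\end{proof}

\section{Self-similar monoids}\label{sec:self}

\subsection{The operad of a self-similar monoid}

\begin{defn}
A \emph{self-similar monoid} is a monoid $M$ with endomorphisms $L$ and $R$, an invertible element $\alpha$, and elements $\iota,\kappa$, such that for all $f,g\in M$:
\begin{enumerate}[(S1)]
\item $Lf\cdot Rg=Rg\cdot Lf$, and we denote this element by $f\oplus g$;
\item $\alpha\cdot Lf=LLf\cdot\alpha$, \ $\alpha\cdot RLf=LRf\cdot\alpha$, \ $\alpha\cdot RRf=Rf\cdot\alpha$;
\item $Lf\cdot\iota=\iota f$, \ $Rf\cdot\iota=\iota$, \ $Lf\cdot\kappa=\kappa$, \ $Rf\cdot\kappa=\kappa f$;
\item $\alpha\alpha=L\alpha\cdot\alpha\cdot R\alpha$, \ $\alpha\cdot R\iota=\iota$, \ $\alpha\cdot R\kappa=L\iota$, \ $\alpha\kappa=L\kappa$.
\end{enumerate}
It is \emph{symmetric} if it also has an element $\tau$ such that
\begin{enumerate}[(S1)]\setcounter{enumi}{4}
\item $\tau\cdot Lf=Rf\cdot\tau$, \ $\tau\tau=1$, \ $\tau\iota=\kappa$, \ $\alpha\tau\alpha=L\tau\cdot\alpha\cdot R\tau$.
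\end{enumerate}
Simplicial self-similar monoids are defined degreewise. A $G$-action is required to preserve all of the structure.
\end{defn}

\begin{ex}\label{ex:End}
Consider a (symmetric) monoidal category whose unit object is initial, and an object $U$ with an isomorphism $\mu\colon U\otimes U\to U$. Let $e$ be the map from the unit to $U$. Then $\End(U)$ is a (symmetric) self-similar monoid with
\[
f\oplus g=\mu(f\otimes g)\mu^{-1},\qquad \iota=\mu(1\otimes e),\qquad \kappa=\mu(e\otimes 1).
\]
The elements $\alpha$ and $\tau$ are the associator $U\otimes(U\otimes U)\to(U\otimes U)\otimes U$ and the symmetry, transported to $U$ along $\mu$.
\end{ex}

Every self-similar monoid $M$ arises in this way. Let $\cC_M$ be the category with two objects $0$ and $U$, in which $0$ is initial, $\End(U)=M$, and there is no map $U\to0$. Declare $0$ to be a strict unit for $\oplus$, and put
\[
U\oplus U=U,\qquad f\oplus e=\iota f,\qquad e\oplus f=\kappa f.
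\]
By (S1) and (S3), $\oplus$ is a functor. Take the associator to be $\alpha$ at $(U,U,U)$ and the identity elsewhere. It is natural with respect to $M$ by (S2), and with respect to $e$ by the last three equations of (S4). The first equation of (S4) is the pentagon. In the same way, (S5) says that $\tau$ is a symmetry.

\begin{defn}
For a symmetric self-similar monoid $M$, let $\cD_M$ be the endomorphism operad of $U$ in $\cC_M$. If no symmetry is given, let $\cD_M$ be the symmetrization of the nonsymmetric endomorphism operad.
\end{defn}

The operad $\cD_M$ is reduced and functorial in $M$. In the symmetric case of Example \ref{ex:End}, it is the endomorphism operad of the original object. Let $\mu\in\cD_M(2)$ be the identity map $U\oplus U\to U$, and put $\mu_1=1$ and $\mu_{k+1}=\mu(1,\mu_k)$. For $k\ge1$, each element of $\cD_M(k)$ is uniquely of the form $m\mu_k$ with $m\in M$ in the symmetric case. Otherwise it is uniquely of the form $m\mu_k\cdot\sigma$ with $\sigma\in\Sigma_k$.

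\begin{lemma}\label{lem:operad}
The operad $\cD_M$ is generated by the monoid $M$ and the operations $e$ and $\mu$, subject to the relations
\begin{gather*}
fe=e,\qquad \mu(f,g)=(f\oplus g)\mu,\qquad \mu(1,e)=\iota,\qquad \mu(e,1)=\kappa,\\
\mu(\mu,1)=\alpha\,\mu(1,\mu),\qquad \text{and, in the symmetric case,}\quad \mu\cdot(1\ 2)=\tau\mu.
\end{gather*}
If $M$ is a finitely presented simplicial monoid, then $\cD_M$ is finitely presented.
\end{lemma}

\begin{proof}
These relations hold in $\cD_M$. They show that every nullary expression equals $e$. In an expression of arity $k\ge1$, they allow us to remove all occurrences of $e$ and to move all unary operations to the root. They also allow us to reassociate, and in the symmetric case to permute, at the cost of further unary operations. Thus every expression reduces to one of the forms listed above, and these are distinct in $\cD_M$. Finally, the first two relations need only be imposed for $f$ and $g$ in a generating set of $M$ that contains $1$.
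\end{proof}

\subsection{Finite presentation}
Relations in a self-similar monoid are closed under $L$ and $R$, so a single relation imposes infinitely many relations on the underlying monoid. The next result shows that finitely many of these suffice.

\begin{prop}\label{prop:fp}
Let $M$ be a simplicial (symmetric) self-similar monoid that is finitely presented as such. Then $M$ is finitely presented as a simplicial monoid.
\end{prop}

\begin{proof}
Regard a word $u$ in the letters $L,R$ as an endomorphism of $M$. By (S2), a word containing $LL$ or $RR$ is conjugate to a word with one letter fewer. Also by (S2), $LRL$ and $RLR$ are conjugate to $RLL$ and $LRR$. So for each word $u$ of length $3$ there are a word $u'$ of length $2$ and an invertible vertex $t_u\in M$ with
\begin{equation}\tag{$*$}
uf=t_u\cdot u'f\cdot t_u^{-1}\qquad\text{for all }f\in M.
\end{equation}

Choose a finite presentation of the self-similar monoid $M$ whose generators form a finite simplicial set $X$. We may assume that the vertices of $X$ include $\alpha^{\pm1}$, $\iota$, $\kappa$, the $t_u^{\pm1}$, and $\tau$ if it is present. Let $Y$ be the disjoint union of copies $uX$ of $X$, one for each word $u$ of length at most $2$, and let $Y^*$ be the free simplicial monoid on $Y$. Define endomorphisms $L,R$ of $Y^*$ on a generator $ux$ by prefixing a letter to $u$. When this produces a word of length $3$, use the right side of $(*)$ instead. The evident homomorphism $Y^*\to M$ commutes with $L$ and $R$.

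Let $\mathcal E$ consist of the following equations in $Y^*$:
\begin{itemize}
\item the defining relations of $M$;
\item the equations saying that $\alpha^{-1}$ and $t_u^{-1}$ are inverse to $\alpha$ and $t_u$;
\item the axioms and the identities $(*)$, with $f$ and $g$ ranging over $Y$.
\end{itemize}
These are indexed by a finite simplicial set. Let $M'$ be the quotient of $Y^*$ by the equations $u\mathcal E$, for all words $u$ of length at most $2$. This is a finitely presented simplicial monoid mapping to $M$.

As functions of $f$, both sides of $(*)$ are homomorphisms $Y^*\to M'$. They agree on $Y$, and hence everywhere. Therefore $u\mathcal E$ also holds in $M'$ when $u$ has length $3$. It follows that $L$ and $R$ descend to $M'$.

Each axiom involving variables says either that two homomorphisms have commuting images, or that a given element intertwines two homomorphisms. Since these axioms hold on $Y$, they hold on $M'$. Thus $M'$ is a self-similar monoid, generated as such by $X$, that satisfies the defining relations of $M$. The resulting map $M\to M'$ is inverse to $M'\to M$.
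\end{proof}

\subsection{The Thompson monoids}
A \emph{standard interval} is a subinterval of $[0,1)$ of the form $[i/2^n,(i+1)/2^n)$. A \emph{dyadic embedding} is an injection $[0,1)\to[0,1)$ that is increasing and affine on each member of a finite partition into standard intervals, and that sends each member onto a standard interval. Let $\VV$ be the monoid of dyadic embeddings, and let $\FF$ be the submonoid of increasing ones. Elements of $\FF$ need not be continuous. The groups of units of $\VV$ and $\FF$ are Thompson's groups $V$ and $F$ \cite{CFP}.

Put $\iota(x)=x/2$ and $\kappa(x)=(x+1)/2$. Let $f\oplus g$ act as a rescaled copy of $f$ on the left half and of $g$ on the right half. Let $\tau$ exchange the two halves, and let $\alpha$ carry $[0,\frac12),[\frac12,\frac34),[\frac34,1)$ affinely to $[0,\frac14),[\frac14,\frac12),[\frac12,1)$. Then $\FF$ is self-similar and $\VV$ is symmetric self-similar. Write $\cF=\cD_\FF$ and $\cV=\cD_\VV$.

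Concretely, $\cV(k)$ is the set of $k$-tuples in $\VV$ with disjoint images. Likewise, $\cF(k)$ is the set of $k$-tuples in $\FF$ whose images have disjoint convex hulls. In both operads $\mu=(\iota,\kappa)$.

\begin{lemma}\label{lem:F}
The monoid $\FF$ is the initial self-similar monoid. Hence $\cF$ is finitely presented.
\end{lemma}

\begin{proof}
We follow the tree pair argument of \cite{FL}. Let $M$ be initial. Replace $\cC_M$ by an equivalent strict monoidal category with objects $U^{\otimes p}$, in which $\mu\colon U^{\otimes2}\to U$ is an isomorphism. Every element of $M$ is built from $\mu$, $\mu^{-1}$, and $e$ by composition and tensor product. Using $\mu^{-1}\mu=1$ and $\mu^{-1}e=e\otimes e$, it can be written as a composite
\[
U\xrightarrow{\ c\ }U^{\otimes p}\xrightarrow{\ b\ }U^{\otimes q}\xrightarrow{\ a\ }U.
\]
Here $c$ is a binary tree of copies of $\mu^{-1}$, the map $b$ is a tensor product of identities and copies of $e$, and $a$ is a binary tree of copies of $\mu$. Every dyadic embedding in $\FF$ comes from such a composite.

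Using $1=\mu\mu^{-1}$ and $e=\mu(e\otimes e)$, we can enlarge $a$ to the full binary tree of any large depth $n$. The resulting element of $\FF$ then determines $b$, which records the standard intervals of length $2^{-n}$ in its image. It also determines $c$, which records their preimages. So $M\to\FF$ is bijective. Now apply Proposition \ref{prop:fp} and Lemma \ref{lem:operad}.
\end{proof}

\section{Finitely presented $N_\infty$ operads}\label{sec:N}

Fix an indexing system $\cI$. Let $(H_i,T_i)$ be a finite list of ordered $H_i$-sets that includes, up to isomorphism, exactly the orbits in $\cI$ with more than one element. Put $k_i=|T_i|$.

In a symmetric self-similar monoid, the equation $\mu_k\cdot\sigma=\rho(\sigma)\mu_k$ defines a homomorphism $\rho$ from $\Sigma_k$ to the group of units. By coherence, $\rho(\sigma)$ is given by a fixed expression in $\alpha^{\pm1}$, $\tau$, $L$, and $R$.

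\begin{defn}
Let $M_\cI$ be the simplicial symmetric self-similar monoid generated by
\begin{enumerate}
\item one edge $\eta$ from $1$ to $\iota$, and
\item vertices $\nu_{i,g}$ for $g\in G$, subject to $\nu_{i,gh}=\nu_{i,g}\,\rho(\sigma_{T_i}(h))$ for $h\in H_i$.
\end{enumerate}
Let $G$ fix $\eta$ and act by $g'\cdot\nu_{i,g}=\nu_{i,g'g}$. Define $\cO_\cI=\cD_{M_\cI}$.
\end{defn}

The relation in (2) says that the operation $\nu_{i,1}\mu_{k_i}$ is fixed by $\Gamma_{T_i}$. Such operations are the external norms of \cite{Rubin,Biased}.

\subsection{Contractibility}
The one edge $\eta$ supplies all of the higher coherences.

\begin{lemma}\label{lem:contract}
For every $\Gamma\le G\times\Sigma_k$, the simplicial set $\cO_\cI(k)^\Gamma$ is empty or contractible.
\end{lemma}

\begin{proof}
We may assume $k\ge1$. For $x,y\colon U^{\oplus k}\to U$, let $x*y$ be the composite
\[
U^{\oplus k}=(U\oplus U)^{\oplus k}\cong U^{\oplus k}\oplus U^{\oplus k}\xrightarrow{\ x\oplus y\ }U\oplus U=U,
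\]
where the isomorphism is the shuffle. By coherence, $*$ is a $G\times\Sigma_k$-equivariant map $\cO_\cI(k)\times\cO_\cI(k)\to\cO_\cI(k)$. Write $x[f]$ for $x(f,\dots,f)$. Since $\iota=1\oplus e$, naturality of the shuffle and of the symmetry gives
\[
(x*y)[\iota]=\iota x\qquad\text{and}\qquad x*y=\tau(y*x)[\tau].
\]
If $f$ is $G$-fixed, then $x\mapsto fx$ and $x\mapsto x[f]$ preserve $\Gamma$-fixed points. Fix a $\Gamma$-fixed vertex $y$. Three uses of $\eta$ give homotopies of self-maps of $\cO_\cI(k)^\Gamma$:
\[
x\ \simeq\ \iota x=(x*y)[\iota]\ \simeq\ x*y=\tau(y*x)[\tau]\ \simeq\ \tau(y*x)[\iota\tau]=\tau\iota y[\tau].
\]
The last map does not depend on $x$.
\end{proof}

\subsection{Admissible sets}
It remains to see that the relations do not create unwanted fixed points.

\begin{lemma}\label{lem:admissible}
The simplicial set $\cO_\cI(k)^\Gamma$ is nonempty if and only if $\Gamma=\Gamma_T$ for some $T$ in $\cI$.
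\end{lemma}

\begin{proof}
If $T$ is in $\cI$, we obtain a fixed vertex by composing $\mu_j$ with norms for the $j$ orbits of $T$, using the identity for each one-point orbit, and then permuting the inputs. For $T=\varnothing$ we use $e$.

For the converse we build a model. Consider the $G$-map
\[
A=\coprod_iG\times_{H_i}T_i\longrightarrow B=\coprod_iG/H_i.
\]
The fiber $A_b$ over $b$ is in $\cI$ as a set acted on by the stabilizer of $b$. Say that two words in the alphabet $A$ \emph{diverge} if they have the forms $uav$ and $ua'v'$, where $a\neq a'$ lie in the same fiber.

We claim that a finite $H$-set $T$ is in $\cI$ if it indexes an $H$-equivariant family of pairwise diverging words. This is clear if $|T|\le1$. Otherwise, the longest common prefix of the family is $H$-fixed, and each word has a letter following it. These letters are not all equal, and any two distinct ones lie in the same fiber. So they define a nonconstant $H$-map $T\to A_b$, where $H$ fixes $b$. By induction on $|T|$, each fiber of this map is in $\cI$ for its stabilizer. Since the $H$-set $A_b$ is in $\cI$, the closure properties of $\cI$ prove the claim.

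Now consider the following category. Its objects are countable sets. A morphism $X\to Y$ is a function $p$ together with a word $u_x$ for each $x\in X$, such that distinct points in a fiber of $p$ carry diverging words. The composite of $(p,u)$ followed by $(q,v)$ is $qp$, with the words $v_{p(x)}u_x$. Disjoint union makes this a symmetric monoidal category with initial unit, and $G$ acts on it through the alphabet. A bijection $\NN\amalg\NN\cong\NN$ therefore makes $\End(\NN)$ a symmetric self-similar $G$-monoid.

Consider the projection $T_i\times\NN\to\NN$, with the one-letter word $[1,t]$ attached to $(t,n)$. It is a $\Gamma_{T_i}$-fixed element of the endomorphism operad of $\NN$. The vertices of $M_\cI$ are presented by the generators and relations (2) alone. Hence these fixed elements define a map of $G$-operads from the vertices of $\cO_\cI$ to the endomorphism operad of $\NN$.

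A $\Gamma$-fixed vertex of $\cO_\cI(k)$ thus yields a $\Gamma$-fixed morphism
\[
(p,u)\colon\{1,\dots,k\}\times\NN\to\NN.
\]
The function $a\mapsto p(a,0)$ is constant on $\Gamma$-orbits. So on each orbit the words $u_{(a,0)}$ form an equivariant family of pairwise diverging words. No word diverges from itself, so $\Gamma$ meets $1\times\Sigma_k$ trivially. Hence $\Gamma=\Gamma_T$ for some $H$-set $T$. By the claim, each orbit of $T$ is in $\cI$, and so is $T$.
\end{proof}

\begin{thm}\label{thm:main}
For every finite group $G$ and every indexing system $\cI$, the operad $\cO_\cI$ is a reduced, finitely presented $N_\infty$ operad whose admissible sets are $\cI$. It is generated by $e$, $\mu$, finitely many unary vertices, and two unary edges. In particular, every $N_\infty$ operad is equivalent to a finitely presented one.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:contract} and \ref{lem:admissible}, $\cO_\cI$ is an $N_\infty$ operad with admissible sets $\cI$. It is finitely presented by Proposition \ref{prop:fp} and Lemma \ref{lem:operad}. The edges among the generators found there are the $u\eta$, where $u$ has length at most $2$. By (S2) and (S5), each nonempty word $u$ is conjugate to $L$ by an invertible vertex. So the edges $\eta$ and $L\eta$ suffice.
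\end{proof}

\section{Finitely presented little cubes operads}\label{sec:cubes}

The operad $\cO_\cI$ is contracted by a global formula, which is not available for $E_n$. Here we start instead from a finitely presented discrete operad and attach a single homotopy to it freely.

\subsection{Adjoining one homotopy}

\begin{defn}
Let $\cD$ be an operad in $G$-sets and let $w\in\cD(1)^G$. Define $\cD\langle w\rangle$ by freely adjoining to $\cD$ a $G$-fixed unary vertex $r$ and a $G$-fixed unary edge $\eta$ from $wr$ to $1$.
\end{defn}

If $\cD$ is finitely presented, then so is $\cD\langle w\rangle$. Below, $B(-,-,-)$ denotes the realization of the two-sided bar construction. It commutes with finite products and with fixed points of finite groups.

\begin{prop}\label{prop:local}
Let $M=\cD(1)$, and let $\cD\to\cP$ be a map to an operad in $G$-spaces. Suppose that:
\begin{enumerate}[(a)]
\item for each $H\le G$, the monoid $M^H$ has a self-similar structure in which $w=v\iota\kappa m$ for some unit $v$ and some element $m$ of $M^H$;
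\item $\cP(1)\to *$ is an equivalence;
\item for each $k$, composition induces an equivalence $B(\cD(k),M^k,\cP(1)^k)\to\cP(k)$.
\end{enumerate}
Then $\cD\to\cP$ extends to an equivalence $|\cD\langle w\rangle|\to\cP$.
\end{prop}

\begin{proof}
Write $\cO=\cD\langle w\rangle$. By (b), we may extend the map by sending $r$ to $1$ and $\eta$ to a $G$-fixed path. We will find a left $\cD$-module over $|\cO|$ that is equivalent to $\cP$, and then show that $\cO$ is a retract of it up to homotopy.

\emph{Step 1: the unary operations.} Fix $H$ and compute in the monoid $\pi_0(\cO(1)^H)$. There $wr=1$, so by (a) the elements $\iota\kappa$ and $\iota$ have right inverses. For $f\in M^H$, the equation $Rf\cdot\iota=\iota$ then gives $Rf=1$. By (S4), $\iota=\alpha$ is invertible, so $\kappa$ has a right inverse. Now $Lf\cdot\kappa=\kappa$ gives $Lf=1$, and $Lf\cdot\iota=\iota f$ gives $f=1$. Thus all of $M^H$ lies in the identity component of $\cO(1)^H$.

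Moreover, the classifying space of $M^H$ is contractible. Indeed, by (S3), $\iota$ is a natural transformation from the identity to $L$, and $\kappa$ is one from the trivial endomorphism to $L$.

\emph{Step 2: a contractible $M$-space.} Let $X=|\cO(1)|$. By Step 1, $M^H$ acts on $X^H$ by weak equivalences. So $X^H$ is the homotopy fiber of the map from $B(*,M^H,X^H)$ to the contractible classifying space of $M^H$. Consequently the projection
\[
q\colon B(M,M,X)\to B(*,M,X)
\]
is an equivalence of $G$-spaces. It is invariant under the left action of $M$ on its source. Let $E$ be the homotopy fiber of $q$ over the image of the vertex $(1,1)$. Then $E$ has compatible actions of $M$ and $G$, and $E\to *$ is an equivalence. The composite $E\to B(M,M,X)\to X$ preserves both actions and sends a $G$-fixed point to $1$.

\emph{Step 3: the module.} Put $K(k)=B(\cD(k),M^k,E^k)$. Composition in $\cD$ makes $K$ a left $\cD$-module, and $E\to X$ induces a module map $K\to|\cO|$. The fixed points of $E^k$ under a subgroup of $G\times\Sigma_k$ form a product of fixed point spaces of $E$, and similarly for $\cP(1)^k$. So by (b) and (c), the composite $K\to|\cO|\to\cP$ is an equivalence.

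Replace $K$ by the mapping path space of $K\to|\cO|$ and take singular complexes. This gives a map of left $\cD$-modules
\[
p\colon K'\to\cO':=\Sing|\cO|
\]
that is a Kan fibration of Kan complexes on all fixed points. The composite $K'\to\Sing\cP$ is an equivalence, and some $G$-fixed vertex $\ell\in K'(1)$ maps to $1$. The element $w$ acts by equivalences on $\cO'(k)$ by Step 1. It does so on $\cP(k)$ by (b), and hence on $K'(k)$.

\emph{Step 4: the retraction.} For a simplicial left $\cD$-module $Z$, let $PZ(k)$ consist of the pairs $(z,\gamma)$, where $z\in Z(k)$ and $\gamma\in Z(k)^{\Delta^1}$ starts at $wz$. Let $PZ\to Z$ record the endpoint of $\gamma$. Unary operations act on a left module one arity at a time. So extending the $\cD$-module structure of $Z$ to an $\cO$-module structure amounts to choosing an equivariant section of each $PZ(k)\to Z(k)$.

For $Z=K'$ and $Z=\cO'$, these maps are trivial fibrations on all fixed points, because $w$ acts by equivalences. The map
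\[
PK'(k)\longrightarrow P\cO'(k)\times_{\cO'(k)}K'(k)
\]
is a fibration on all fixed points since $p$ is one. It is an equivalence since both sides project to $K'(k)$ by equivalences. Every simplicial $G\times\Sigma_k$-set is cofibrant in the model structure defined by all fixed points. Hence the sections defining the $\cO$-module structure of $\cO'$ lift to $K'$. This makes $p$ a map of left $\cO$-modules.

The formula $x\mapsto x(\ell,\dots,\ell)$ now defines the first of the maps
\[
\cO\longrightarrow K'\xrightarrow{\ p\ }\cO'\longrightarrow\Sing\cP.
\]
The composite of the first two is the canonical equivalence, and the composite of the last two is an equivalence by Step 3. Therefore all three are equivalences.
\end{proof}

\subsection{Dyadic boxes}
Let $W=\mathbb R^S$ be a nonzero signed permutation representation of $G$, where $S$ is a finite set. Then $G$ acts on $[0,1]^S$ by permuting and reflecting coordinates. The \emph{little cubes operad} $\cC_W$ consists of tuples of coordinatewise increasing affine embeddings of $[0,1]^S$ into itself with disjoint interiors. The group acts by conjugation. Taking centers is an equivalence from $\cC_W(k)$ to the configuration space $\Conf_k$ of $k$ points in $(0,1)^S$.

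Since elements of $\FF$ may be discontinuous, we enlarge $\cC_W$ by passing to collapse maps. Let $C$ be the convex space of continuous nondecreasing surjections $[0,1]\to[0,1]$, with the uniform topology. Make it a monoid under the opposite of composition. The \emph{box} of $\varphi\in C^S$ is $\prod_s\varphi_s^{-1}(0,1)$. The $k$-tuples in $C^S$ with disjoint boxes form the $k$th space of a $G$-operad $\cP_W$. Sending a little cube to its collapse map embeds $\cC_W$ in $\cP_W$.

For $\varphi\in C$, put $\beta(\varphi)=\int x\,d\varphi$, which lies in $\varphi^{-1}(0,1)$. Applied to each coordinate, this gives a barycenter map $\beta\colon\cP_W(k)\to\Conf_k$.

\begin{lemma}\label{lem:collapse}
The maps $\cC_W(k)\to\cP_W(k)$ and $\beta\colon\cP_W(k)\to\Conf_k$ are equivalences.
\end{lemma}

\begin{proof}
For $\varphi\in C$, let $\beta=\beta(\varphi)$ and
\[
\epsilon=\int\max(x-\beta,0)\,d\varphi=\int\max(\beta-x,0)\,d\varphi>0.
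\]
Both numbers depend continuously on $\varphi$, and $(\beta-\epsilon,\beta+\epsilon)\subseteq\varphi^{-1}(0,1)$. These intervals define an equivariant map $\cP_W(k)\to\cC_W(k)$, which shrinks each little cube concentrically. The linear homotopy from $\varphi$ to the collapse map of its interval stays within the box of $\varphi$. So this map is an equivariant homotopy inverse to the inclusion. Composing it with the center map gives $\beta$.
\end{proof}

For $f\in\FF$, let $f^*(y)$ be the length of $f^{-1}[0,y)$. Then $f\mapsto f^*$ embeds $\FF$ as a submonoid of $C$, and $(f^*)^{-1}(0,1)$ is the interior of the convex hull of the image of $f$. Each coordinate $s\in S$ therefore gives a map of operads $\cF\to\cP_W$, and these maps interchange. They induce a map
\[
\pi\colon\cT:=\bigotimes_{s\in S}\cF\longrightarrow\cP_W
\]
from the Boardman--Vogt tensor product. The operad $\cT$ is reduced. It is finitely presented by Lemma \ref{lem:F}, since interchange need only be imposed between generators (see \cite[\S3]{FV} for both facts). We indicate the $s$th factor by a subscript.

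Following Dunn, call a finite family of boxes \emph{decomposable} if it has at most one member, or if some hyperplane $x_s=t$ with $t$ dyadic misses all its members and divides them into two nonempty decomposable families.

\begin{lemma}\label{lem:dunn}
The map $\pi$ is injective. Its image in arity $k$ consists of the $k$-tuples in $\FF^S$ whose boxes form a decomposable family.
\end{lemma}

\begin{proof}
Let $t\in(0,1)$ be dyadic, and choose $f\in F$ with $f(\frac12)=t$. We first claim that if the hyperplane $x_s=t$ misses the boxes of $c\in\cT(k)$, then
\[
c=(f\mu)_s(c',c'')
\]
for some $c',c''$ in $\cT$, up to a permutation of the inputs.

We induct on the number of operations from the factors that are needed to write $c$. The identity does not satisfy the hypothesis, so let $c=a_u(c_1,\dots,c_j)$ with $a\in\cF(j)$ and $u\in S$. If $u\ne s$, then the hypothesis holds for each $c_i$, and the claim follows by induction and interchange.

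Suppose that $u=s$. If $t$ lies in none of the $j$ open intervals determined by $a$, then $a=f\mu(a',a'')$ already in $\cF$. Otherwise $t$ lies in exactly one of them, say that of the $i$th component $g$ of $a$. Then $t'=g^*(t)\in(0,1)$ is dyadic, and $x_s=t'$ misses the boxes of $c_i$. By induction, $c_i=(f'\mu)_s(c_i',c_i'')$ with $f'(\frac12)=t'$. Now $t$ lies in none of the open intervals of $a\circ_if'\mu$, so the previous case applies. This proves the claim.

We prove the lemma by induction on $k$, the case $k=0$ being trivial. The monoid $\cT(1)$ is generated by commuting copies of $\FF$, and $\FF^S$ embeds in $C^S$. So $\cT(1)=\FF^S$.

For $k\ge2$, each $c\in\cT(k)$ can be written, up to a permutation, as $m\mu_s(c_1,c_2)$, where $m$ is unary and $c_1,c_2$ have positive arity. So a dyadic hyperplane misses the boxes of $c$ and has boxes on both sides. The two subfamilies come from operations of smaller arity, and hence are decomposable. If $\pi(c)=\pi(\tilde c)$, apply the claim to both operations, with this hyperplane and the same $f$. The corresponding pieces have smaller arity and equal images under $\pi$, so $c=\tilde c$.

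Finally, consider a decomposable $k$-tuple in $\FF^S$ that is divided by $x_s=f(\frac12)$. It equals $(f\mu)_s(d',d'')$ for decomposable tuples $d',d''$ of smaller arity. By induction it lies in the image of $\pi$.
\end{proof}

We identify $\cT$ with its image, which is a $G$-suboperad of $\cP_W$. Write $\bar f$ for the conjugate of $f\in\FF$ by the reflection of the interval. The element $\iota\kappa\oplus\kappa\iota$ has image $[\frac18,\frac14)\cup[\frac34,\frac78)$ and is equal to its conjugate. Let $w\in\cT(1)^G$ have this element in every coordinate.

\begin{thm}\label{thm:cubes}
For every nonzero signed permutation representation $W$ of $G$, the little cubes operad $\cC_W$ is equivalent to the finitely presented operad $\cT\langle w\rangle$. In particular, each $E_n$ operad is equivalent to a finitely presented operad with a single generator of positive dimension.
\end{thm}

\begin{proof}
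By Lemma \ref{lem:collapse}, it suffices to apply Proposition \ref{prop:local} to $\cT\to\cP_W$. Condition (b) holds because $C^S$ is convex.

For (a), the monoid $M^H$ is a product with one factor for each $H$-orbit in $S$. Each factor is either $\FF$ or the monoid of elements equal to their conjugates, which is $\{f\oplus\bar f\}\cong\FF$. So $M^H$ is self-similar. In each factor, $w$ corresponds to an element of $\FF$ whose image is bounded away from $0$ and $1$. A unit moves this image into the image $[\frac14,\frac12)$ of $\iota\kappa$, so $w$ has the required form.

For (c), fix $\Gamma\le G\times\Sigma_k$. Let $Q$ be the category with objects $d\in\cT(k)^\Gamma$ and with a morphism $dn\to d$ for each $n\in(M^k)^\Gamma$. Since dyadic embeddings are injective, $Q$ is a preorder. We have $d'\le d$ exactly when the image of each entry of $d'$ lies in the image of the corresponding entry of $d$; the factor $n$ is then unique, and hence $\Gamma$-fixed. The $\Gamma$-fixed points of the bar construction in (c) are the homotopy colimit over $Q$ of a diagram with all values equal to the convex set $Z=(\cP_W(1)^k)^\Gamma$.

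Let $U_d\subseteq\Conf_k^\Gamma$ be the open set of configurations whose $a$th point lies in the $a$th box of $d$ for each $a$. It is convex and nonempty. The maps $Z\to U_d$ given by $z\mapsto\beta(d(z))$ are natural in $d$. They give a commutative square
\[
\begin{array}{ccc}
\hocolim_Q Z&\longrightarrow&\cP_W(k)^\Gamma\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\hocolim_{d\in Q}U_d&\longrightarrow&\Conf_k^\Gamma
\end{array}
\]
whose vertical maps are weak equivalences. The Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA} says that the bottom map is a weak equivalence provided that $Q_x=\{d\in Q:x\in U_d\}$ has contractible nerve for each $x\in\Conf_k^\Gamma$.

For each interval with dyadic endpoints, choose a continuous element of $\FF$ having it as image. Make these choices compatibly with reflection; for a symmetric interval, parametrize the two halves symmetrically. Let $\hat d$ be obtained from $d$ by replacing each entry with the chosen parametrization of the convex hull of its image. Then $\hat d$ is $\Gamma$-fixed and has the same boxes as $d$, so $\hat d\in Q$ by Lemma \ref{lem:dunn}. The map $d\mapsto\hat d$ preserves order and satisfies $d\le\hat d$. Thus $Q_x$ is homotopy equivalent to its part $\hat Q_x$ consisting of tuples of chosen parametrizations.

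Surround each coordinate of each point of $x$ by the shortest open interval with endpoints in $2^{-N}\ZZ$. For large $N$, two such intervals are equal if the coordinates are equal, and disjoint otherwise. The resulting boxes are then decomposable, and they define an element of $\hat Q_x$. As $N$ grows, this element eventually lies below any given element of $\hat Q_x$. So $\hat Q_x$ is cofiltered, and its nerve is contractible.
\end{proof}

\section{Biased infinite loop spaces}\label{sec:biased}

We now turn to algebras, beginning with the trivial group, where the description is shortest. We use two standard results.
\begin{itemize}
\item An equivalence between $\Sigma$-free operads in simplicial $G$-sets induces a Quillen equivalence between their categories of algebras \cite[\S1]{Lenz}.
\item A $G$-space is equivalent to the zeroth space of a genuine $\Omega$-$G$-spectrum if and only if it is equivalent to an algebra $X$ over a genuine $E_\infty$ operad for which each $\pi_0(X^H)$ is a group \cite{May72,GM}.
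\end{itemize}

\begin{defn}\label{defn:biased}
A \emph{biased $E_\infty$-space} consists of
\begin{itemize}
\item a based space $(X,e)$ with a based action of Thompson's group $V$;
\item a map $\mu\colon X\times X\to X$ with $\mu(e,e)=e$;
\item a map $r\colon X\to X$ and a homotopy from $x\mapsto\mu(r(x),e)$ to the identity.
\end{itemize}
We require, for all $x,y,z\in X$ and $f,g\in V$, that
\begin{enumerate}[(i)]
\item $\mu(fx,gy)=(f\oplus g)\,\mu(x,y)$;
\item $\mu(\mu(x,y),z)=\alpha\,\mu(x,\mu(y,z))$;
\item $\mu(y,x)=\tau\,\mu(x,y)$.
\end{enumerate}
\end{defn}

The group $V$ is finitely presented \cite{CFP}, and (i) need only be checked on generators. So this is a finite list of data and axioms.

\begin{thm}\label{thm:biased}
Biased $E_\infty$-spaces are exactly the algebras over $|\cV\langle\iota\rangle|$, and $\cV\langle\iota\rangle$ is a finitely presented $E_\infty$ operad. A space is weakly equivalent to an infinite loop space if and only if it is weakly equivalent to a biased $E_\infty$-space whose components form a group under $\mu$.
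\end{thm}

\begin{proof}
Let $\cV'$ be the operad generated by the group $V$ and operations $e$ and $\mu$, subject to $fe=e$, $\mu(e,e)=e$, and (i)--(iii). We show that $\cV'\to\cV$ is an isomorphism. Both operads are reduced. For $k\ge1$, the relations bring each element of $\cV'(k)$ to one of the forms
\[
v\mu_k\qquad\text{or}\qquad v\mu_{k+1}(1,\dots,1,e),\qquad v\in V.
\]
The first form gives, bijectively, the tuples in $\cV(k)$ whose images cover $[0,1)$. The second gives all other tuples, because every nonempty finite union of standard intervals is the image of a dyadic embedding. If $v$ and $v'$ give the same tuple in the second form, then $v^{-1}v'=R^kg$ for some $g\in V$. By (i) and $ge=e$, they give the same element of $\cV'$. So $\cV'\cong\cV$. Since $\iota=\mu(1,e)$, this identifies the algebras and proves finite presentation.

Let $\cP(k)$ be the classifying space of the category with object set $\cV(k)$ and a unique morphism between any two objects. Then $\cP$ is an $E_\infty$ operad containing $\cV$. We apply Proposition \ref{prop:local} to this inclusion. Condition (a) holds because $V$ acts transitively on the nonsurjective dyadic embeddings, and (b) is clear.

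Both spaces in (c) are $\Sigma_k$-free, so we need only show that $B(\cV(k),\VV^k,*)$ is contractible. This is the classifying space of a preorder. It is equivalent to the poset of tuples $(A_1,\dots,A_k)$ of disjoint nonempty finite unions of standard intervals, ordered by inclusion. Given finitely many such tuples, choose $n$ so that all their members are unions of standard intervals of length $2^{-n}$. Choose $k$ disjoint standard intervals inside each standard interval of that length, and let $C_a$ be the union of the $a$th ones. Then
\[
(A_a)_a\ \ge\ (A_a\cap C_a)_a\ \le\ (C_a)_a
\]
is a nullhomotopy of the inclusion of the given finite subposet. So the poset is contractible.

The last statement follows from the two results quoted above.
\end{proof}

\begin{cor}\label{cor:chains}
Freely adjoin to the operad $\ZZ[\cV]$ a unary operation $r$ of degree $0$ and a unary operation $\eta$ of degree $1$, with $\partial\eta=1-\iota r$. The result is a finitely presented operad in chain complexes whose $k$th term is a free $\ZZ[\Sigma_k]$-resolution of $\ZZ$.
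\end{cor}

\begin{proof}
Choose representatives for the $\Sigma$-orbits in $\cV$, all of which are free. Consider planar trees with numbered leaves, whose vertices are labeled by these representatives and whose internal edges are labeled by $r$ or $\eta$. These trees are the normal forms for the coproduct of $\cV$ with the free operad on $r$ and $\eta$. They form a basis of the operad in the statement. They also index the cells of a CW structure on $|\cV\langle\iota\rangle|$, a tree with $j$ labels $\eta$ giving the open cell $(0,1)^j$. The symmetric groups permute these cells freely, and the operad in the statement is the operad of cellular chains. Now use Theorem \ref{thm:biased}.
\end{proof}

For general $G$, the monoid $M_\cI$ takes the place of $V$ and of the homotopy.

\begin{defn}
A \emph{biased $\cI$-space} is a $G$-space $X$ with a $G$-fixed point $e$, a $G$-equivariant action of $|M_\cI|$ fixing $e$, and a $G$-map $\mu\colon X\times X\to X$. These must satisfy $\mu(x,e)=\iota x$ and axioms (i)--(iii) of Definition \ref{defn:biased}, with $f,g\in|M_\cI|$.
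\end{defn}

By Proposition \ref{prop:fp}, whose proof lists the relations, this again amounts to finitely many maps and homotopies subject to finitely many equations.

\begin{thm}
The homotopy theory of algebras over any $N_\infty$ operad with admissible sets $\cI$ is that of biased $\cI$-spaces. Suppose that $\cI$ contains all finite $H$-sets for all $H\le G$. Then a $G$-space is equivalent to the zeroth space of a genuine $\Omega$-$G$-spectrum if and only if it is equivalent to a biased $\cI$-space $X$ for which each $\pi_0(X^H)$ is a group under $\mu$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:operad}, biased $\cI$-spaces are the algebras over $|\cO_\cI|$; the relation $\mu(e,1)=\kappa$ follows from $\tau\iota=\kappa$. Now apply Theorem \ref{thm:main} and the two results quoted above.
\end{proof}

\begin{rem}
A presentation of an operad describes its algebras in any simplicially enriched symmetric monoidal category. In particular, the $N_\infty$ ring spectra of \cite{BH} also have biased descriptions. We have not treated the little disks operads of arbitrary representations, and we do not know which operads in general are equivalent to finitely presented ones.
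\end{rem}

\end{document}
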